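\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\transpose}{\mathsf T}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\divd}{div}

\title[Short proofs for principal eigenvalues on periodic lattices]
{Short Proofs of the Variational Principle and the Rearrangement
Inequality for Asymmetric Lattice Operators}
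\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Liang on the principal eigenvalue of
an asymmetric nearest-neighbor operator on a periodic lattice. The first
writes the eigenvalue as both a minimum--maximum and a maximum--minimum over
profiles and correctors. We read both formulas off one algebraic identity,
whose remainder is a sum of squares in one variable and a sum of terms
$e^t-1-t$ in the other. The second states that, on a cycle, the bell-shaped
order of the potential maximizes the eigenvalue for every tilt. We prove it by
averaging permutations of the optimal phases and applying Jensen's inequality.
This requires no conserved flux, no dual formula for the corrector problem and
no result on the traveling-salesman problem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Principal eigenvalues without symmetry}

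The top eigenvalue of a symmetric matrix is the maximum of its quadratic form
on the unit sphere, and many rearrangement inequalities for eigenvalues start
from this fact. Liang \cite{Liang} recently gave a substitute for asymmetric
difference operators and used it to optimize the cyclic order of a potential.
Our aim is to simplify the proofs of these two results.

Let $m\geq1$ and $N_1,\ldots,N_m\geq3$. On functions on
$\T=\prod_{\nu=1}^m\Z/N_\nu\Z$ consider
\begin{equation}\label{eq:operator}
 (\cM u)(x)=q_xu(x)+\sum_{\nu=1}^m
 \bigl[r_\nu^+(x)u(x+e_\nu)+r_\nu^-(x)u(x-e_\nu)\bigr],
 \qquad q_x\in\R,\quad r_\nu^\pm(x)>0 .
\end{equation}
The matrix $(M_{xy})$ of $\cM$ is irreducible and has nonnegative
off-diagonal entries. By the Perron--Frobenius theorem
\cite[Chap.~2]{BP}, the largest real part of the spectrum of such a matrix is
a simple eigenvalue, with positive right and left eigenvectors. We call it
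the principal eigenvalue and denote it by $\Lambda(\cM)$.

\subsection{Earlier work: Nadin, Liang and the matrix formulas}

For periodic elliptic operators, Nadin \cite{Nadin} expressed the principal
eigenvalue through a positive profile and a periodic corrector. He deduced
that, in one dimension, Schwarz rearrangement of the growth rate increases the
speed of KPP fronts. Theorems~\ref{thm:main} and~\ref{thm:bell} below are
Liang's lattice analogues.

Theorem~\ref{thm:main}, the main theorem of \cite{Liang}, has several
antecedents in matrix theory. Its maximum--minimum part is a change of
variables in the formula of Donsker and Varadhan \cite{DV} and Friedland
\cite{Friedland}, and it appears in Rayleigh-quotient form in a note of
Altenberg \cite{Altenberg}. One of the two saddle inequalities goes back to
Friedland and Karlin \cite{FK}; see Nussbaum \cite{Nussbaum} for simple proofs
of their results. The other underlies the diagonal stability of $M$-matrices
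\cite[Chap.~6]{BP}. The minimizing corrector is the line-sum-symmetric scaling
studied by Eaves, Hoffman, Rothblum and Schneider \cite{EHRS}.

Liang builds the saddle point from the two Perron vectors and verifies it by
two separate arguments. In the profile, he applies Perron--Frobenius theory to
a symmetrized conjugate of $\cM$. In the corrector, he shows that a derivative
vanishes and that the Hessian is positive. We use the same saddle point, but
replace both arguments by the single identity \eqref{eq:identity}, which also
gives the exact deficit in each inequality. The device behind it is standard:
terms that depend on one index alone cancel against a matrix with zero row and
column sums. It is familiar from ground-state transforms and from the relative
entropy method \cite{MMP}.

\subsection{Why the flux can be avoided}

The larger saving concerns rearrangement. In Nadin's one-dimensional formula
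the corrector term is unchanged when the profile is rearranged. On the lattice
it depends on the products $a_ja_{j+1}$ of neighboring values, and these do
change. Liang therefore solves the corrector problem in terms of a constant
flux, passes to a dual formula, checks a four-point inequality for the dual
kernel, and invokes Supnick's theorem on the traveling-salesman problem
\cite{Supnick}.

Our observation is that the corrector problem need not be solved, because its
objective is jointly convex in the phases and the \emph{logarithms} of these
products. It is then enough to know that the logarithms for the bell order
majorize those for any other order. This combinatorial fact is known. It
follows from the classical cyclic inequalities in \cite{Supnick,Abramovich},
and it is the case of windows of length two in a recent theorem of Ivanisvili
and Zhang \cite[Theorem~2.1]{IZ}. We use none of these results, since the case
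we need has a proof of a few lines.

\subsection{Main results}

We follow the notation of \cite{Liang}. Profiles and correctors range over
\[
 \cP=\Bigl\{a\in(0,\infty)^{\T}:\sum_xa_x^2=1\Bigr\},\qquad
 \cZ=\Bigl\{\beta\in\R^{\T}:\sum_x\beta_x=0\Bigr\}.
\]
Define $\kappa_{x,\nu}>0$ and $\gamma_{x,\nu}\in\R$ by
$r_\nu^+(x)=\kappa_{x,\nu}e^{\gamma_{x,\nu}}$ and
$r_\nu^-(x+e_\nu)=\kappa_{x,\nu}e^{-\gamma_{x,\nu}}$, and put
\[
 \cF(a,\beta)=\sum_xq_xa_x^2
 +2\sum_{x,\nu}\kappa_{x,\nu}a_xa_{x+e_\nu}
 \cosh(\beta_{x+e_\nu}-\beta_x+\gamma_{x,\nu}).
\]
Let $H_\beta$ be the symmetric part of $D_\beta^{-1}\cM D_\beta$, where
$D_\beta=\diag(e^{\beta_x})$. Expanding each hyperbolic cosine gives
\begin{equation}\label{eq:F}
 \cF(a,\beta)=\sum_{x,y}M_{xy}\,a_xa_y\,e^{\beta_y-\beta_x}
 =a^{\transpose}H_\beta a .
\end{equation}

\begin{theorem}[Variational principle \cite{Liang}]\label{thm:main}
Every operator of the form \eqref{eq:operator} satisfies
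\begin{equation}\label{eq:main}
 \Lambda(\cM)
 =\min_{\beta\in\cZ}\lambda_{\max}(H_\beta)
 =\min_{\beta\in\cZ}\max_{a\in\cP}\cF(a,\beta)
 =\max_{a\in\cP}\min_{\beta\in\cZ}\cF(a,\beta),
\end{equation}
and all the extrema are attained.
\end{theorem}

Let $\phi$ and $\psi$ be positive right and left principal eigenvectors,
scaled so that $\sum_x\phi_x\psi_x=1$ and $\sum_x\log(\phi_x/\psi_x)=0$.
Define $a^*\in\cP$ and $\beta^*\in\cZ$ by
\begin{equation}\label{eq:star}
 \phi_x=a^*_xe^{\beta^*_x},\qquad \psi_x=a^*_xe^{-\beta^*_x}.
\end{equation}
We also recover the description of the optimizers that accompanies the theorem
in \cite{Liang}.

\begin{proposition}[Optimizers]\label{prop:opt}
The outer extrema in \eqref{eq:main} are attained only at $\beta^*$ and $a^*$.
For each $a\in\cP$, the function $\cF(a,\cdot)$ has exactly one minimizer in
$\cZ$. It is the corrector for which the flux
\[
 J_{x,\nu}=\kappa_{x,\nu}a_xa_{x+e_\nu}
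 \sinh(\beta_{x+e_\nu}-\beta_x+\gamma_{x,\nu})
\]
satisfies $\divd J(x):=\sum_\nu(J_{x,\nu}-J_{x-e_\nu,\nu})=0$ for all $x$.
\end{proposition}

Now let $m=1$ and $\T=\Z/N\Z$. For $d>0$, $p\in\R$ and $V\in\R^N$, write
$\Lambda_p(V)$ for the principal eigenvalue of
\[
 (\cL_{p,V}u)_j=d(e^{-p}u_{j+1}+e^pu_{j-1}-2u_j)+V_ju_j .
\]
For $a\in\cP$ and $\sigma\in\R$, the corrector term is
\[
 \cT_\sigma(a)=\min\Bigl\{\sum_ja_ja_{j+1}\cosh\theta_j:
 \theta\in\R^N,\ \sum_j\theta_j=\sigma\Bigr\}.
\]
The minimum exists because $\cosh t\to\infty$ as $|t|\to\infty$.

\begin{corollary}[Formula on the cycle \cite{Liang}]\label{cor:cycle}
For all $p$ and $V$,
\begin{equation}\label{eq:cycle}
 \Lambda_p(V)=\max_{a\in\cP}
 \Bigl\{2d\,\cT_{Np}(a)-2d+\sum_jV_ja_j^2\Bigr\}.
\end{equation}
\end{corollary}

Rank the entries of $x\in\R^N$ from the largest to the smallest, breaking ties
arbitrarily. The \emph{bell-shaped rearrangement} $x^\#$ lists them around the
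cycle in the rank order
\[
 1,\,2,\,4,\,6,\,\ldots,\,7,\,5,\,3,
\]
with the even ranks ascending and then the odd ranks descending.

\begin{theorem}[Bell-shaped rearrangement \cite{Liang}]\label{thm:bell}
For all $a\in\cP$, $V\in\R^N$ and $\sigma,p\in\R$,
\[
 \cT_\sigma(a^\#)\geq\cT_\sigma(a)
 \qquad\text{and}\qquad
 \Lambda_p(V^\#)\geq\Lambda_p(V).
\]
\end{theorem}

\noindent\emph{Application to KPP fronts.}
The quantity $c^*(V)=\inf_{p>0}\Lambda_p(V)/p$ is the minimal front speed of
the periodic lattice KPP equation with diffusion $d$ and linear growth rates
$V_j>0$ \cite{GuoHamel}. Dividing the second inequality by $p>0$ and taking
the infimum gives Liang's conclusion $c^*(V^\#)\geq c^*(V)$.

\subsection{Organization of the paper}

Section~\ref{sec:var} proves Theorem~\ref{thm:main},
Proposition~\ref{prop:opt} and Corollary~\ref{cor:cycle}.
Section~\ref{sec:bell} proves Theorem~\ref{thm:bell}. Apart from elementary
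linear algebra and convexity, we quote only the Perron--Frobenius theorem and
the rearrangement inequality for two finite sequences.

\section{The variational principle in any dimension}\label{sec:var}

\subsection{A remainder identity}

Write $\Lambda=\Lambda(\cM)$ and
\[
 W_{xy}=\psi_x\,(M_{xy}-\Lambda\delta_{xy})\,\phi_y .
\]
Then $W_{xy}\geq0$ for $x\neq y$. The two eigenvalue equations say that every
row and every column of $W$ sums to zero.

\begin{lemma}\label{lem:identity}
For $a\in\cP$ and $\beta\in\cZ$, put $f_x=a_x/a^*_x$ and $h=\beta-\beta^*$.
Then
\begin{equation}\label{eq:identity}
 \cF(a,\beta)-\Lambda=\sum_{x\neq y}W_{xy}
 \Bigl[f_xf_y\,e^{h_y-h_x}-\frac{f_x^2+f_y^2}{2}-(h_y-h_x)\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
The bracket is zero for $x=y$, so we may sum over all pairs. Terms that depend
only on $x$ or only on $y$ then contribute nothing. By \eqref{eq:star}, what
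remains is
$\sum_{x,y}(M_{xy}-\Lambda\delta_{xy})a_xa_ye^{\beta_y-\beta_x}$, which equals
$\cF(a,\beta)-\Lambda$ by \eqref{eq:F}.
\end{proof}

\subsection{The saddle point and proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $h\equiv0$, and then $f\equiv1$, in \eqref{eq:identity}:
\begin{align}
 \cF(a,\beta^*)&=\Lambda-\frac12\sum_{x\neq y}W_{xy}(f_x-f_y)^2
 \leq\Lambda,\label{eq:upper}\\
 \cF(a^*,\beta)&=\Lambda+\sum_{x\neq y}W_{xy}
 \bigl[e^{h_y-h_x}-1-(h_y-h_x)\bigr]\geq\Lambda.\label{eq:lower}
\end{align}
Thus $\sup_a\cF(a,\beta)\geq\Lambda\geq\inf_\beta\cF(a,\beta)$ for all choices
of the free variables, with equality on the left at $\beta=\beta^*$ and on the
right at $a=a^*$. This proves
$\Lambda=\min_\beta\sup_a\cF=\max_a\inf_\beta\cF$.

It remains to check that the inner extrema are attained. By \eqref{eq:F}, the
supremum is $\lambda_{\max}(H_\beta)$, attained at the positive unit Perron
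vector of $H_\beta$. For the infimum, fix $a$. The off-diagonal terms in
\eqref{eq:F} are nonnegative, so on a sublevel set of $\cF(a,\cdot)$ the
difference $\beta_y-\beta_x$ is bounded above whenever $M_{xy}>0$. By
irreducibility it is bounded for all $x,y$. Hence the sublevel sets in $\cZ$
are compact.
\end{proof}

This proof applies to any irreducible matrix with nonnegative off-diagonal
entries, if \eqref{eq:F} is taken as the definition of $\cF$.

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
By irreducibility, equality in \eqref{eq:upper} forces $f$ to be constant, and
equality in \eqref{eq:lower} forces $h$ to be constant. The normalizations
then give $a=a^*$ and $\beta=\beta^*$, respectively. This is the first
assertion.

For given $a$ and $\beta$, let $U_{xy}=M_{xy}a_xa_ye^{\beta_y-\beta_x}$. Then
$2J_{x,\nu}=U_{x,x+e_\nu}-U_{x+e_\nu,x}$, so
\[
 2\divd J(x)=\sum_y(U_{xy}-U_{yx})=-\frac{\partial\cF}{\partial\beta_x}.
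\]
Adding a constant to $\beta$ does not change $\cF$, so a minimizer in $\cZ$ is
a minimizer in $\R^{\T}$ and has $\divd J=0$. Conversely, $\divd J=0$ implies
$\sum_{x,y}U_{xy}(h_y-h_x)=0$ for every $h$. Therefore, for $0\neq h\in\cZ$,
\[
 \cF(a,\beta+h)-\cF(a,\beta)
 =\sum_{x\neq y}U_{xy}\bigl[e^{h_y-h_x}-1-(h_y-h_x)\bigr]>0 .\qedhere
\]
\end{proof}

\subsection{Reduction to the cycle}

\begin{proof}[Proof of Corollary~\ref{cor:cycle}]
For $\cL_{p,V}$ we have $q_j=V_j-2d$, $\kappa=d$ and $\gamma=-p$. Hence
\[
 \cF(a,\beta)=\sum_jV_ja_j^2-2d+2d\sum_ja_ja_{j+1}\cosh\theta_j,
 \qquad\theta_j=p+\beta_j-\beta_{j+1}.
\]
As $\beta$ runs through $\cZ$, the vector $\theta$ runs through all vectors
with sum $Np$. So \eqref{eq:cycle} is the last formula in \eqref{eq:main}.
\end{proof}

\section{One-dimensional rearrangement}\label{sec:bell}

\subsection{A cyclic majorization}

For $a\in\cP$, define $\ell(a)\in\R^N$ by $\ell_j(a)=\log(a_ja_{j+1})$. The
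second paragraph of the next proof is Rado's separation argument \cite{Rado},
which we include for completeness.

\begin{lemma}\label{lem:hull}
The vector $\ell(a)$ is a convex combination of permutations of $\ell(a^\#)$.
\end{lemma}

\begin{proof}
Let $t_1\geq\cdots\geq t_N$ be the numbers $\log a_j$ in rank order. Listed
suitably, the entries of $\ell(a^\#)$ are
\[
 b_1=t_1+t_2,\qquad b_k=t_{k-1}+t_{k+1}\quad(1<k<N),\qquad
 b_N=t_{N-1}+t_N .
\]
Let $S\subset\Z/N\Z$ have $k$ elements, where $0<k<N$. Then $S\neq S+1$, so at
least one of these two sets contains a site of rank greater than $k$.
Consequently,
\begin{equation}\label{eq:partial}
\begin{aligned}
 \sum_{j\in S}\ell_j(a)
 &=\sum_{j\in S}\log a_j+\sum_{j\in S+1}\log a_j\\
 &\leq(t_1+\cdots+t_k)+(t_1+\cdots+t_{k-1}+t_{k+1})
 =b_1+\cdots+b_k .
\end{aligned}
\end{equation}
For $k=N$, the first and last members both equal $2\sum_it_i$.

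If the lemma were false, some $c\in\R^N$ would satisfy
$c\cdot\ell(a)>c\cdot b'$ for every permutation $b'$ of $b$. Order the indices
so that $c_{j_1}\geq\cdots\geq c_{j_N}$. Summation by parts and
\eqref{eq:partial} give
\[
 \sum_{i=1}^Nc_{j_i}\bigl(b_i-\ell_{j_i}(a)\bigr)
 =\sum_{k=1}^{N-1}(c_{j_k}-c_{j_{k+1}})
 \sum_{i=1}^k\bigl(b_i-\ell_{j_i}(a)\bigr)\geq0,
\]
a contradiction.
\end{proof}

\subsection{Averaging the phases}

\begin{proof}[Proof of the first inequality in Theorem~\ref{thm:bell}]
The function
\[
 G(\ell,\theta)=\sum_je^{\ell_j}\cosh\theta_j
 =\frac12\sum_j\bigl(e^{\ell_j+\theta_j}+e^{\ell_j-\theta_j}\bigr)
\]
is convex on $\R^N\times\R^N$. It is unchanged when the same permutation is
applied to $\ell$ and $\theta$. Let $\eta$ be a phase vector attaining
$\cT_\sigma(a^\#)$. By Lemma~\ref{lem:hull},
$\ell(a)=\sum_\pi\mu_\pi\,\pi\ell(a^\#)$, where $\pi$ runs over the
permutation matrices and the weights $\mu_\pi\geq0$ sum to one. Average the
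phases with the same weights: $\theta=\sum_\pi\mu_\pi\,\pi\eta$. The entries
of $\theta$ sum to $\sigma$, so Jensen's inequality yields
\[
 \cT_\sigma(a)\leq G(\ell(a),\theta)
 \leq\sum_\pi\mu_\pi\,G(\pi\ell(a^\#),\pi\eta)
 =\cT_\sigma(a^\#).\qedhere
\]
\end{proof}

\subsection{The eigenvalue inequality}

The last step is the same as in \cite{Nadin,Liang}. Recall that the scalar
product of two real vectors is largest, over all permutations of their
entries, when the vectors are similarly ordered \cite[Theorem~368]{HLP}.

\begin{proof}[Proof of the second inequality in Theorem~\ref{thm:bell}]
Let $a$ attain the maximum in \eqref{eq:cycle}. The vectors $(V_j^\#)$ and
$((a_j^\#)^2)$ are similarly ordered, so
$\sum_jV_ja_j^2\leq\sum_jV_j^\#(a_j^\#)^2$. Combining this with the first
inequality and with \eqref{eq:cycle} for $V^\#$, we obtain
\[
 \Lambda_p(V)\leq2d\,\cT_{Np}(a^\#)-2d+\sum_jV_j^\#(a_j^\#)^2
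 \leq\Lambda_p(V^\#).\qedhere
\]
\end{proof}

\end{document}
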